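# Critical Velocity of a Radially Confined Bose-Einstein Condensate in a Periodic Optical Potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the onset of dynamical instability for a Bose-Einstein condensate that flows along a 1D optical lattice and is trapped in the other two directions. We use the 3D Gross-Pitaevskii equation, with the mean-field energy below a bound that depends on the lattice but not on the trap. We prove that the flow is stable far beyond the local speed of sound, up to a sharp threshold at which a period-doubling mode appears. The threshold is given by the lowest eigenvalue of a 2D Schrödinger operator. In the Thomas-Fermi regime the critical mode lives on the surface of the cloud, and the critical quasimomentum exceeds half the Bragg momentum by an amount proportional to $(\mu\hbar^2\omega_\perp^2)^{1/3}$.

---

A Bose-Einstein condensate (BEC) moving through an optical lattice offers a controlled setting for studying how superflow ends. Burger *et al.* [1] saw the oscillations of a cigar-shaped BEC in a lattice become damped above a critical displacement. They modelled this by equating the critical velocity with the local speed of sound.

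Wu and Niu [2] distinguished this energetic (Landau) instability from a dynamical one, in which excitations grow exponentially, and attributed the damping to the latter. In 1D models the dynamical threshold is known for deep lattices [3] and in perturbative limits [2]. Numerically it coincides with period doubling [2,4]. Rigorous instability criteria exist for currentless 1D states [5], and both instabilities have been observed [6]. Real condensates, however, have many radial modes, and these lower the Landau velocity [7]. The closest earlier work is that of Modugno, Tozzo and Dalfovo [8], who diagonalized the 3D Bogoliubov equations numerically and found the onset at the zone edge. To our knowledge there is neither a formula for the 3D threshold nor a proof that no radial mode becomes unstable earlier.

In this Letter we provide both, for weak mean fields and an arbitrary transverse trap. All estimates are uniform in the trap. They therefore cover the whole crossover from a single radial mode to the Thomas-Fermi limit, where the radial level spacing is negligible compared with the interaction energy. We treat first the stable flow, then the onset of instability, and finally the surface law that follows from it.

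We set $\hbar$, the atomic mass and the lattice period equal to one. The Gross-Pitaevskii equation (GPE) is

$$i\partial_t\Psi=(h+h_\perp+g|\Psi|^2)\Psi,\qquad h=-\tfrac12\partial_x^2+V(x),\quad h_\perp=-\tfrac12\nabla_r^2+U(r),\tag{1}$$

with $g>0$ and $r\in\mathbb R^2$. The lattice $V$ is smooth, even, nonconstant and nondecreasing on $[0,\frac12]$, which includes a standing wave of any depth. The trap $U$ is smooth and tends to infinity. It need not have any symmetry.

A function has *Bloch phase* $p$ if $f(x+1)=e^{ip}f(x)$, and we call it *symmetric* if $f(-x)=\overline{f(x)}$. Let $E(p)$ be the lowest band of $h$. For $|p|<\pi$, let $u_p$ be its symmetric Bloch function, normalized on one cell, with $u_p(0)>0$. We put

$$G_k=\int|u_k|^4dx,\qquad v_g=E'(\pi/2),\qquad \gamma=G_{\pi/2}^{-1}\int u_{\pi/2}^4\,dx .\tag{2}$$

Thus $\gamma$ is the relative amplitude of the Umklapp collision that reverses two atoms at half the Bragg momentum.

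We consider the Bloch wave that continues $u_k$ to finite density, with chemical potential $\mu=E(k)+\mu_\perp$. For $\mu_\perp$ above the ground-state energy of $h_\perp$, let $\chi$ be the unique positive square-integrable solution [9] of

$$(h_\perp+\chi^2)\chi=\mu_\perp\chi .\tag{3}$$

The mean-field energy profile is $W=\chi^2$. Its peak value is $\delta=\max W\le\mu_\perp-\min U$. We define

$$\Lambda=\text{lowest eigenvalue of }\ h_\perp+(2-\gamma)W-\mu_\perp .\tag{4}$$

The flow is called dynamically stable if its Bogoliubov frequencies are real for every excitation quasimomentum $q\in[0,\pi]$. Our main result is the following.

*There are constants $\kappa,\delta_*,C>0$, depending only on $V$, with this property. For every trap $U$ and every $\mu_\perp$ with $\delta\le\delta_*$, there is a $k_D\in(\pi/2,\pi/2+\kappa)$ such that:*

*(i) the flow is dynamically stable for $0\le k\le k_D$;*

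*(ii) it is dynamically unstable for every $k_D<k\le\pi/2+\kappa$, and all unstable modes obey $|q-\pi|\le C(k-k_D)^{1/2}$;*

*(iii) the threshold is*

$$k_D=\frac\pi2+\frac{\Lambda}{2v_g}\,(1+\vartheta),\qquad|\vartheta|\le C\delta .\tag{5}$$

The error in (5) is relative. This matters because $\Lambda/\delta\to0$ in the Thomas-Fermi limit. Below, the positive constants $c,C$ and all $O(\cdot)$ terms depend only on $V$.

We need two properties of the empty lattice. The first concerns the band. The Floquet discriminant $\mathcal D(E)=2\cos p$ is entire of order $\frac12$, and $\mathcal D'$ has only real zeros $E_j$, all at or above the top of the lowest band [10]. Inside that band, $\mathcal D'<0$ and $\mathcal D''/\mathcal D'=\sum_j(E-E_j)^{-1}<0$. Hence $E(p)=F(\cos p)$ with $F'<0$ and $F''>0$. In particular, $E''>0$ on $[0,\pi/2]$. Define

$$e(k,q)=\tfrac12[E(k+q)+E(k-q)]-E(k),\qquad s_0=\tfrac12[E(k+q)-E(k-q)].\tag{6}$$

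Convexity gives $e\ge F(\cos k\cos q)-F(\cos k)$, strictly unless $\sin k\sin q=0$. For $0\le k\le\pi/2$ we thus have $e>0$, except on the line $q=0$ and at the point $(k,q)=(\pi/2,\pi)$.

The second property is $0<\gamma<1$. Write $u_{\pi/2}=we^{i\theta}$. Then $\theta'=v_g/w^2$, the phase $\theta$ runs from $0$ to $\pi/4$ on $[0,\frac12]$, and $w''=2(V-E)w+v_g^2/w^3$. Differentiating this equation, we find for $\zeta=w'/w$

$$\frac{d^2\zeta}{d\theta^2}+4\zeta=\frac{2w^4V'}{v_g^2}\ge0,\qquad \zeta(0)=\zeta(\pi/4)=0 .\tag{7}$$

The interval is shorter than $\pi/2$, so the maximum principle gives $\zeta<0$ inside it. Since $w$ decreases, $\gamma\propto\int_0^{\pi/4}w^6\cos4\theta\,d\theta$ is positive. Since $\theta$ is not constant, $\gamma<1$.

To construct the flowing state for $0\le k\le 2\pi/3$, we write $\psi=\chi\varphi/\sqrt{gG_k}$ and $\varrho=|\varphi|^2/G_k$. The stationary GPE becomes

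$$[\,h-E(k)+L+W(\varrho-1)\,]\varphi=0,\qquad L=-\frac1{2\chi^2}\nabla_r\cdot\chi^2\nabla_r .\tag{8}$$

Scalar products are taken on one cell with weight $\chi^2$. Then $L\ge0$ has discrete spectrum, and $L1=0$. The semigroup $e^{-\tau L}$ preserves positivity and constants, so it is a contraction in the supremum norm for every trap. This is the source of the uniformity in $U$.

Put $\varphi=[1+a(r)]u_k+b$, with $a$ real and $b$ symmetric and orthogonal to $u_k$ at each $r$. Let $P$ project off $u_k$. Equation (8) is equivalent to

$$b=-\int_0^\infty\! d\tau\, e^{-\tau[h-E(k)]}P\,e^{-\tau L}\,W(\varrho-1)\varphi,\qquad a=-(L+2W)^{-1}W\mathcal N,\tag{9}$$

where

$$\mathcal N=\int\bar u_k(\varrho-1)\varphi\,dx-2a=3a^2+a^3+O(\|b\|_\infty).$$

The gap to the second band bounds $e^{-\tau[h-E(k)]}P$ by $Ce^{-c\tau}$ in the supremum norm. The operator $(L+2W)^{-1}W$ has supremum norm $\frac12$, because it preserves positivity and $(L+2W)1=2W$.

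The map for $b$ therefore has size and Lipschitz constant $O(\delta)$. The map for $a$ has Lipschitz constants $O(\|a\|_\infty)$ in $a$ and $O(1)$ in $b$. For a large fixed $K$, Eq. (9) is then a contraction on a ball of radius $O(\delta)$ in the norm $\|a\|_\infty+K\|b\|_\infty$. Once the factor $e^{ikx}$ is removed, the semigroup bound also holds for slightly complex $k$, and hence for its $k$-derivative. We obtain

$$\|\varphi-u_k\|_\infty\le C\delta,\qquad \|\partial_k(e^{-ikx}\varphi)\|_\infty\le C .\tag{10}$$

We next show that $H_\psi=h+h_\perp+g|\psi|^2$ satisfies

$$H_\psi\ge\mu\quad\text{on functions of Bloch phase }p,\qquad k\le|p|\le\pi .\tag{11}$$

As $H_\psi$ is real and even in $x$, we may take $p\ge0$ and choose its ground state symmetric. That state is real at $x=0$ and a real multiple of $e^{ip/2}$ at $x=\frac12$. On the half cell, apply the map

$$\rho e^{i\alpha}\mapsto\rho\exp\!\big(i\min\{\operatorname{dist}(\alpha,\pi\mathbb Z),\,k/2\}\big).$$

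It preserves the modulus and does not increase gradients. After symmetric extension it gives a function of Bloch phase $k$. So the ground-state energy at $p$ is at least that at $k$, and the ground state at $k$ can be chosen with argument in $[0,k/2]$ on the half cell.

By (10), the argument of $\psi$ lies within $O(\delta)$ of that interval. As $k/2\le\pi/3$, the two eigenfunctions have positive overlap and hence the same eigenvalue. This proves (11).

It also shows that $\psi$ minimizes the grand-canonical energy at its Bloch phase. Indeed, the excess energy of any competitor $\psi_1$ is the expectation of $H_\psi-\mu$ in $\psi_1$ plus $\frac g2\int(|\psi_1|^2-|\psi|^2)^2$.

We now perturb $\varphi$ by $f_1e^{-i\omega t}+\bar f_2e^{i\bar\omega t}$, where $f_1$ and $f_2$ have Bloch phases $q+k$ and $q-k$. The Bogoliubov equations are $M_qf=\omega\sigma_zf$, with

$$M_q=h-E(k)+L+WA,\qquad A=\begin{pmatrix}2\varrho-1&\varphi^2/G_k\\ \bar\varphi^2/G_k&2\varrho-1\end{pmatrix}.\tag{12}$$

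The spectrum is discrete for each $q$. Since $M_q$ commutes with $f(x)\mapsto\overline{f(-x)}$, questions of positivity and multiplicity can be settled in the real Hilbert space of symmetric pairs.

We use a standard Krein-signature criterion, whose case $s=0$ is in Ref. [2]: *if $M_q-s\sigma_z\ge0$ for some real $s$, all frequencies at $q$ are real.* Indeed, a mode with nonreal $\omega$ has $\langle f,\sigma_zf\rangle=\langle f,M_qf\rangle=0$. Positivity then forces $(M_q-s\sigma_z)f=0$, so that $\omega=s$, a contradiction.

Two bounds are immediate. First, $\langle f,M_qf\rangle$ is the sum of the expectations of $H_\psi-\mu$ in $\chi f_1$ and $\chi f_2$ and of the term $G_k^{-1}\|\sqrt W(\bar\varphi f_1+\varphi f_2)\|^2$. By (11), $M_0\ge0$. Second, write

$$M_q-s_0\sigma_z=N_0+L+WA,\qquad N_0=h-E(k)-s_0\sigma_z .\tag{13}$$

Since $N_0\ge e$ and $A\ge-1$, this operator is at least $e-\delta$.

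Fix small $t_0$ and $\kappa_0$, as required by the estimates below. Consider the two regions

$$\{q<t_0\}\qquad\text{and}\qquad\{q>\pi-t_0,\ k>\pi/2-\kappa_0\}.$$

For a sufficiently small $\kappa\le\kappa_0$, compactness gives $e\ge c$ on the rest of $[0,\pi/2+\kappa]\times[0,\pi]$. There (13) is strictly positive for small $\delta$, so only the two regions remain.

They can be treated together. Put $q=q_*+t$ with $q_*=0$ or $\pi$, and put $p=k-q_*$. Let $\Pi$ project on the lowest-band pairs

$$f=\big(a_1(r)\,u_{p+t},\ a_2(r)\,u_{-p+t}\big),$$

and let $Q=1-\Pi$. These projections commute with $L$, $W$ and $N_0$. On the range of $\Pi$ we have $N_0=e$. On the range of $Q$, the operator $B=Q(N_0+L+WA)Q$ is at least $c$, because of the band gap. By completing the square, (13) is nonnegative if and only if its Schur complement is:

$$\mathcal M(t)=e+L+\sqrt W\,T(t)\sqrt W,\qquad T=\Pi A\Pi-\Pi AQ\sqrt W B^{-1}\sqrt W\,QA\Pi .\tag{14}$$

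The second term of $T$ has norm $O(\delta)$.

The operator $T$, its first two $t$-derivatives and its $k$-derivative are bounded by $C$. To see this, remove the Bloch factors and set $\tilde B=L+\Pi+Q(N_0+WA)Q$. Then $B^{-1}=Q\tilde B^{-1}Q$ and $\tilde B\ge c(1-\partial_x^2)$. Since $L$ is independent of $t$ and $k$, Eq. (10) shows that these derivatives of $\tilde B$ are bounded as forms by $C(1-\partial_x^2)$. The corresponding derivatives of $\tilde B^{-1}$ are therefore bounded.

The symmetry $(f_1,f_2)\mapsto(\bar f_2,\bar f_1)$ reverses $t$, $s_0$ and $\sigma_z$, and exchanges $a_1$ with $a_2$. In the variables $a_\pm=(a_1\pm a_2)/\sqrt2$, the diagonal blocks of $T$ are thus even in $t$ and the off-diagonal blocks are odd:

$$T_{\pm\pm}(t)=T_\pm+O(t^2),\qquad T_{+-}(t)=O(t).$$

By (10),

$$T_\pm=\frac1{G_k}\int\big(2|u_k|^2|u_p|^2\pm u_k^2\bar u_p^2\big)\,dx-1+O(\delta).\tag{15}$$

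The leading term is $1\pm1$ for $q_*=0$, and $1\pm\gamma$ for $q_*=\pi$, $k=\pi/2$. In both regions, therefore, $T_+\ge T_-+\gamma$. Also $e(k,q)\ge e(k,q_*)+ct^2$, because $E''(p)>0$.

Let $\ell$ be the lowest eigenvalue of $e(k,q_*)+L+\sqrt W\,T_-\sqrt W$. Collecting these bounds,

$$\begin{aligned}\langle a,\mathcal M(t)a\rangle\ \ge\ &(\ell+ct^2-C\delta t^2)\|a\|^2\\&+\gamma\|\sqrt Wa_+\|^2-C|t|\,\|\sqrt Wa_+\|\,\|\sqrt Wa_-\| .\end{aligned}$$

The last two terms together are at least $-C\delta t^2\|a_-\|^2$. With a smaller $c$, and for small $\delta$,

$$\mathcal M(t)\ge\ell+ct^2 .\tag{16}$$

The odd terms are the radial variation of the Doppler shift, which could in principle bring radial modes into resonance. Equation (16) shows that the interaction energy and the band curvature control it.

For $q_*=0$, the bound $M_0\ge0$ gives $\ell\ge0$. Long-wavelength modes are thus stable throughout $0\le k\le\pi/2+\kappa$.

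For $q_*=\pi$ we have $e(k,\pi)=-D(k)$, where $D(k)=E(k)-E(\pi-k)$. The operator defining $\ell$ has $k$-derivative $-D'(k)+O(\delta)$, which lies between $-C$ and $-c$. Moreover $\ell(\pi/2)>0$, since $T_-\ge c$ there, and $\ell\le-D+C\delta$. Hence $\ell$ decreases through a single zero $k_D>\pi/2$, and $k_D-\pi/2=O(\delta)$. Equation (16) now proves (i) and the bound on $|q-\pi|$ in (ii).

At $k_D$, Eq. (15) gives $T_-=1-\gamma+O(\delta)$. Because $L\ge0$, the operator $L+\sqrt W\,T_-\sqrt W$ lies between the two multiples $(1\pm C\delta)[L+(1-\gamma)W]$. The operator in brackets is unitarily equivalent to the one in (4). Therefore $D(k_D)=\Lambda[1+O(\delta)]$. Expanding $D$ about $\pi/2$, where $D'=2v_g$, proves (iii).

It remains to show that the loss of positivity above $k_D$ produces a growing mode. Fix $k\in(k_D,\pi/2+\kappa]$, and let $m(q,s)$ be the lowest eigenvalue of $M_q-s\sigma_z$. It is concave in $s$. Lowest-band trial functions give $m\le e-|s-s_0|+C\delta$, while $m(q,s_0)\ge e-\delta$. So its maximum $m_*(q)$ over $s$ is continuous in $q$ and is attained within $C\delta$ of $s_0$.

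We know that $m_*(\pi-t_0)>0$. At $q=\pi$ the function $m$ is even in $s$, so $m_*(\pi)=m(\pi,0)$, which is negative because $\ell<0$. Hence there is a point $q_1\in(\pi-t_0,\pi)$ with $m_*(q_1)=0$ that is a limit of points with $m_*<0$. Let $s_1$ maximize $m(q_1,s)$.

We claim that the zero eigenvalue at $(q_1,s_1)$ is simple. The argument is a form of the Perron-Frobenius theorem for self-dual cones [11]. Write $M_{q_1}-s_1\sigma_z=L+N(r)$, where $N(r)$ acts on the variable $x$, and set $n_\pm=(u_{p+t},\pm u_{-p+t})/\sqrt2$. Then:

- The expectations of $N$ in $n_\pm$ are $e+W(1\pm\gamma)$, up to errors smaller than $\gamma W/2$ when $t_0$, $\kappa_0$ and $\delta$ are small.
- On the range of $Q$, the operator $N$ exceeds $e+c$.
- The coupling between $n_+$ and that range is $O(W)$.

For small $\delta$ it follows that, at every $r$,

$$\langle y,Ny\rangle_x>\langle n_-,Nn_-\rangle_x\quad\text{for all unit vectors }y\perp n_- .\tag{17}$$

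Write a ground state as $f=\alpha n_-+\eta y$, with $\eta\ge0$ and $y(r)$ such a unit vector. Replace it by $\operatorname{sgn}(\alpha)f$ where $|\alpha|\ge\eta$, and by $\eta n_-+\alpha y$ where $|\alpha|<\eta$. The two prescriptions agree on their common boundary and preserve the norm. In the second region the term $\eta^2|\nabla_r y|^2$ becomes $\alpha^2|\nabla_r y|^2$, and by (17) the expectation of $N$ strictly decreases. That region therefore has measure zero, and the new function is again a ground state.

Projecting its equation on $n_-$ and using $\eta\le|\alpha|$ gives $(L+Y)|\alpha|=0$ with a bounded function $Y(r)$. By Harnack's inequality, the continuous function $\alpha$ has no zeros. Every ground state thus has $\int\chi^2\alpha\,d^2r\ne0$, which is impossible in an eigenspace of dimension two or more. This proves the claim.

Consequently $m$ continues analytically to complex $s$ near $(q_1,s_1)$. At the maximum, $\partial_sm=-\langle f,\sigma_zf\rangle=0$. Second-order perturbation theory then gives

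$$\partial_s^2m=-2\big\langle\sigma_zf,(M_{q_1}-s_1\sigma_z)^{-1}\sigma_zf\big\rangle<0 .$$

Locally, therefore,

$$m=m_*(q)-\Gamma(q,s)\,[s-s_*(q)]^2,$$

with $s_*$ real and $\Gamma$ analytic, real for real $s$, and positive at $(q_1,s_1)$. At nearby points with $m_*<0$, the function $m$ has two zeros with $\operatorname{Im}s\simeq\pm\sqrt{|m_*|/\Gamma}$. These are nonreal Bogoliubov frequencies, which completes the proof of (ii).

The speed of sound does not set this threshold. The trial pair $f=(0,u_0)$ at $q=k$ has energy at most $E(0)-E(k)+C\delta$, so the flow is Landau unstable once $k>C\sqrt\delta$. It nevertheless remains dynamically stable up to a velocity $v_g+O(\delta)$, which stays finite as the density tends to zero.

We now evaluate (5) for the harmonic trap $U=\frac12\omega_\perp^2r^2$. Introduce

$$\epsilon=\frac{\omega_\perp}{2\mu_\perp},\qquad R^2=\frac{2\mu_\perp}{\omega_\perp^2},\qquad z=\epsilon^{-2/3}\Big(1-\frac{r^2}{R^2}\Big),\qquad W=\mu_\perp\epsilon^{2/3}\nu_\epsilon(z)^2 .$$

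Theorem 1 of Gallo and Pelinovsky [12] implies that $\nu_\epsilon-\nu\to0$ uniformly on $z\le\epsilon^{-2/3}$ as $\epsilon\to0$. Here $\nu$ is the solution of the Painlevé equation $4\nu''+z\nu-\nu^3=0$ that behaves as $\sqrt z$ at $+\infty$ and vanishes at $-\infty$. The ground state of (4) is radial, so

$$\frac{\Lambda}{\mu_\perp\epsilon^{2/3}}=\min_\xi\frac{\int\{4(1-\epsilon^{2/3}z)\,\xi'^2+[(2-\gamma)\nu_\epsilon^2-z]\,\xi^2\}\,dz}{\int\xi^2dz},\tag{18}$$

with the integrals taken over $z<\epsilon^{-2/3}$.

Since $\gamma<1$, the potential in (18) exceeds $c|z|-C$ uniformly for small $\epsilon$. The minimizers are thus confined to $|z|=O(1)$, where the coefficients converge uniformly. Lower semicontinuity and compactly supported trial functions then show that (18) tends to $\lambda(\gamma)$, the lowest eigenvalue of

$$-4\partial_z^2+(2-\gamma)\nu^2-z .$$

This number is positive, because $-4\partial_z^2+\nu^2-z$ annihilates the positive function $\nu$ and is therefore nonnegative. Restoring units, with lattice period $d$, we obtain

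$$\boxed{\ \hbar k_D-\frac{\pi\hbar}{2d}\ \simeq\ \frac{\lambda(\gamma)}{2v_g}\left(\frac{\mu_\perp\hbar^2\omega_\perp^2}{4}\right)^{1/3}}\tag{19}$$

The ratio of the two sides tends to one as $\delta\to0$ and $\hbar\omega_\perp/\mu_\perp\to0$, in either order.

The critical mode occupies a surface layer of thickness $R\epsilon^{2/3}$. A 1D model with a frozen radial profile amounts to using $\chi$ as the trial function in (4). It gives the upper bound

$$\Lambda\le(1-\gamma)\frac{\int\chi^4}{\int\chi^2}\le\tfrac23(1-\gamma)\mu_\perp ,\tag{20}$$

where the last step is the virial theorem. In the Thomas-Fermi limit such a model overestimates the shift of the threshold by a factor proportional to $(\mu_\perp/\hbar\omega_\perp)^{2/3}$. Both thresholds still lie within $O(\delta)$ of $\pi/2$, which is consistent with the good performance of the effective 1D equation in Ref. [8].

For a rough comparison with Ref. [1], the lattice depth there is about $1.55E_R$, where $E_R$ is the recoil energy, and $\mu_\perp\approx0.3E_R$. A hand calculation with a few plane waves gives $\gamma\approx0.64$, $v_g\approx2.5$ mm/s and $E(\pi/2d)-E(0)\approx0.23E_R$. The leading term of (5), with (20), places $k_D$ between $0.50$ and $0.54$ of the Bragg wave number. Equating $E(k_D)-E(0)$ with $\frac12m\omega_x^2\Delta x^2$ gives a critical displacement of 50 to 54 μm. The observed onset is near 50 μm, in line with the interpretation of Refs. [2,8].

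This comparison is an estimate, not a consequence of the theorem. We have not computed $\delta_*$ or $C$, so we have not shown that the experiment lies in the proved range. At depth $5E_R$, for example, the leading term of (5) lies closer to one half of the Bragg wave number than the numerical value $0.525$ quoted in Ref. [8]. We have also left out the axial trap, the thermal cloud and the nonlinear depletion that follows the instability.

One part of the argument holds at every interaction strength. For $k\le\pi/2$, the folding map used for (11) can be applied to a nonzero minimizer $\psi$ of the nonlinear energy among symmetric functions. This puts its argument in $[0,k/2]$ on the half cell, where the strong maximum principle for $\operatorname{Re}(e^{-ik/4}\psi)$ excludes interior zeros. Then (11) follows as before, and $M_q\ge0$ for $2k\le q\le\pi$. In any trap and at any density, this state has no period-doubling instability below half the Bragg momentum.

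In conclusion, we have located the dynamical threshold of lattice superflow in the 3D GPE at weak mean field, with an error bound that is uniform in the transverse trap. No radial mode becomes unstable before period doubling sets in. In a wide cloud the onset is governed by the surface layer, and Eq. (19) predicts a dependence on the radial confinement that could be tested in moving-lattice experiments.
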